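\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[arrow,matrix]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ra}{\rightarrow}
\newcommand{\tensor}{\otimes}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Seeds and Minimal Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietz proved that, over complete local domains of positive characteristic, the algebras that map to big Cohen-Macaulay algebras are closed under tensor products and under base change. We give one short proof of both theorems. It rests on a localization lemma, a variant of a construction of Gabber, that allows one to kill a minimal prime. The same lemma yields Dietz's theorems on integral extensions and on absolutely integrally closed big Cohen-Macaulay domains. We use no algebra modifications, test elements, or Cohen factorizations, and we do not assume that big Cohen-Macaulay algebras exist.
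\end{abstract}

\maketitle

\section{Introduction}

Hochster and Huneke constructed big Cohen-Macaulay algebras in positive characteristic \cite{HH92}, and later showed that such algebras can be chosen compatibly with a given map of complete local domains \cite{HH95}. Dietz \cite{D} proved that much less choice is needed. He called an algebra over a local ring a \textit{seed} if it maps to a big Cohen-Macaulay algebra, and he showed that, for complete local domains of positive characteristic, seeds are preserved by tensor products \cite[Theorem 8.4]{D} and by base change \cite[Theorem 8.10]{D}. Analogues are now known in equal characteristic zero \cite{DRG} and in mixed characteristic \cite{An,MS,MSTWW}.

The two proofs in \cite{D} depend on a criterion for seeds in terms of colon-killers, which is established by bounding denominators along sequences of algebra modifications. Gabber's construction, recalled below, is a quick substitute for that criterion, but most of the work lies in producing the colon-killers. For tensor products, this takes a reduction to a separable extension, estimates on Koszul homology, test elements, and a comparison of solid closure with tight closure. For base change, it takes a Cohen factorization, a separate flat case, and an induction on height one primes, in which each step passes to a normalization by means of a difficult theorem on integral extensions of seeds. Andr\'e's proof of weak functoriality \cite{An} follows a similar chain of reductions.

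We replace all of this by a direct proof of Theorem~\ref{main}: \textit{if $R$ is a complete local domain of positive characteristic, $R\ra S$ is any map to a local domain, $T$ is a seed over $R$, and $U$ is a seed over $S$, then $T\tensor_R U$ is a seed over $S$.} The case $S=R$ gives the tensor product theorem (Theorem~\ref{product}), and the case $U=S$ gives the base change theorem (Theorem~\ref{basechange}).

The idea is as follows. Let $B$ and $C$ be balanced big Cohen-Macaulay algebras over $R$ and $S$, and let $A$ be a regular local ring over which $R$ is module-finite. Then $B\tensor_A C$ is big Cohen-Macaulay over $S$ by flatness, and $B\tensor_R C$ is obtained from it by killing a \textit{minimal} prime of $R\tensor_A S$. Lemma~\ref{key} shows that such a quotient is a seed, provided that no element outside the prime lies in every power of the maximal ideal. A single linear map $B\ra S$ verifies this condition. Apart from standard facts, the proof of Theorem~\ref{main} consists of Lemma~\ref{key}, Lemma~\ref{functional}, and this argument.

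Lemma~\ref{key} also gives short proofs of the other two principal results of \cite{D}. Integral extensions of seeds are seeds (Theorem~\ref{intseed}), and every seed maps to a big Cohen-Macaulay algebra that is an absolutely integrally closed, separated, quasilocal domain (Theorem~\ref{nice}). No result of \cite{D} is assumed.

Several of the ingredients are due to others. The ring $B\tensor_A B'$, the minimal prime of $R\tensor_A R$, and the appeal to solidity all occur in Dietz's proof of the tensor product theorem. Localizing a countable product to obtain a big Cohen-Macaulay algebra is Gabber's idea \cite{Ga}; we follow the account in \cite[Section 6.5]{Dos}. Gabber inverts a sequence of roots $(c,c^{1/p},c^{1/p^2},\ldots)$. We instead invert constant sequences and twist the algebra structure by Frobenius, in the spirit of the modification arguments of \cite[Theorem 11.1]{Ho} and \cite[Theorem 4.8]{D} and of Schoutens's ultra-Frobenius \cite{Sch}. Ma \cite{Ma} applies Gabber's construction to a minimal prime of a complete intersection to prove the existence of big Cohen-Macaulay algebras in mixed characteristic, and Section~\ref{integral} is close to his argument. Lemma~\ref{functional} is Hochster's \cite[Section 2]{Ho}, and Andr\'e, at Gabber's suggestion, used it for a similar purpose \cite[Proposition 2.5.1]{An}. Our contribution is to apply the localization directly to minimal primes, of $R\tensor_A S$ and of the big Cohen-Macaulay algebras themselves. This is what removes the reductions described above.

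\section{Notation and Background}

Rings are commutative with identity. A \textit{local} ring is Noetherian, while a \textit{quasilocal} ring need not be. In characteristic $p>0$, we write $q=p^e$. A domain is \textit{absolutely integrally closed} if every nonconstant monic polynomial over it has a root in it. An example is the integral closure $V^+$ of a domain $V$ in an algebraic closure of its fraction field.

\subsection{Big Cohen-Macaulay algebras and seeds}

A sequence $x_1,\ldots,x_d$ is \textit{weakly regular} on a ring $B$ if each $x_{i+1}$ is a nonzerodivisor on $B/(x_1,\ldots,x_i)B$.

\begin{defn}
Let $(R,m)$ be a local ring. An $R$-algebra $B$ is \textit{big Cohen-Macaulay} if $mB\neq B$ and some system of parameters of $R$ is weakly regular on $B$. It is \textit{balanced} if this holds for every system of parameters, and \textit{separated} if $\bigcap_k m^kB=0$. A \textit{seed} over $R$ is an $R$-algebra that admits an $R$-algebra map to a big Cohen-Macaulay $R$-algebra.
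\end{defn}

Weak regularity is preserved by flat ring maps, by direct limits, and by direct products (because a finitely generated ideal of a product is the product of its projections). Hence faithfully flat extensions, direct limits, and nonempty products of balanced big Cohen-Macaulay algebras are again balanced big Cohen-Macaulay. If $x_1,\ldots,x_d$ is a regular sequence on $B$, then so is $x_1^t,\ldots,x_d^t$ for all $t\geq 1$ \cite[Theorem 16.1]{Mat}. We also need the following standard result, which holds in all characteristics.

\begin{prop}[Theorem 1.7, \cite{BS}; Corollary 8.5.3, \cite{BH}]\label{completion}
If $B$ is a big Cohen-Macaulay algebra over a local ring $(R,m)$, then its $m$-adic completion $\wh{B}$ is a balanced big Cohen-Macaulay $R$-algebra.
\end{prop}

Since $\wh{B}$ is separated, every seed maps to a separated balanced big Cohen-Macaulay algebra.

\subsection{Regular subrings}

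By Cohen's structure theorem, a complete local domain $R$ is module-finite over a complete regular local subring $A$. Every system of parameters of $A$ is a system of parameters of $R$. Thus a balanced big Cohen-Macaulay $R$-algebra is also one over $A$, and the following applies to it.

\begin{prop}[p.\ 77, \cite{HH92}]\label{flat}
A balanced big Cohen-Macaulay algebra over a regular local ring $A$ is faithfully flat over $A$.
\end{prop}

\section{Localization and Seeds}

The next lemma contains our only use of the Frobenius endomorphism.

\begin{lemma}\label{key}
Let $(R,m)$ be a local ring of characteristic $p>0$, let $B$ be a big Cohen-Macaulay $R$-algebra, and let $W\subseteq B$ be a multiplicative set disjoint from $\bigcap_k m^kB$. Then there is a map $B\ra B'$ of big Cohen-Macaulay $R$-algebras that kills every $b\in B$ such that $wb$ is nilpotent for some $w\in W$.
\end{lemma}

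\begin{proof}
Let $\Pi=\prod_{e\geq 0}B$. We make $\Pi$ an algebra over $B$, and hence over $R$, by the ring homomorphism
$$
\phi:B\ra\Pi,\qquad \phi(b)=(b,b^p,b^{p^2},\ldots).
$$
Let $\Sigma\subseteq\Pi$ be the multiplicative set of sequences that are eventually constant with value in $W$, and put $B'=\Sigma^{-1}\Pi$.

Let $x_1,\ldots,x_d$ be a system of parameters that is regular on $B$. It acts on the $e^{th}$ factor of $\Pi$ as the regular sequence $x_1^q,\ldots,x_d^q$. It is therefore weakly regular on $\Pi$, and so on $B'$.

If $mB'=B'$, then some element of $\Sigma$ lies in $\phi(m)\Pi$. Its eventual value $w\in W$ then lies in $m^qB$ for all large $q$, contrary to hypothesis. Thus $B'$ is big Cohen-Macaulay.

Finally, suppose that $(wb)^N=0$ with $w\in W$. The sequence whose $e^{th}$ entry is $0$ for $q<N$ and $w^N$ for $q\geq N$ belongs to $\Sigma$ and annihilates $\phi(b)$. Hence $b$ maps to $0$ in $B'$.
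\end{proof}

If $P$ is a minimal prime of any ring, then each $b\in P$ becomes nilpotent after localizing at $P$, so $wb$ is nilpotent for some $w\notin P$. Taking $W=B\setminus P$, we obtain:

\begin{cor}\label{minprime}
If $B$ is a separated big Cohen-Macaulay algebra over a local ring of positive characteristic, then $B/P$ is a seed for every minimal prime $P$ of $B$.
\end{cor}

The next lemma is \cite[Lemma 3.2]{D}. We give a proof that avoids algebra modifications.

\begin{lemma}\label{limit}
Over any local ring, a direct limit of seeds is a seed.
\end{lemma}

\begin{proof}
Let $T=\varinjlim T_i$, and map each seed $T_i$ to a balanced big Cohen-Macaulay algebra $B_i$. The products $C_i=\prod_{j\geq i}B_j$, with their projections, form a direct system of balanced big Cohen-Macaulay algebras. The composites $T_i\ra T_j\ra B_j$ define compatible maps $T_i\ra C_i$. Hence $T$ maps to the big Cohen-Macaulay algebra $\varinjlim C_i$.
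\end{proof}

\section{Integral Extensions of Seeds}\label{integral}

We now adjoin roots of monic polynomials freely and then kill a minimal prime.

\begin{prop}\label{aic}
Over a local ring of positive characteristic, every seed $T$ maps to a seed that is an absolutely integrally closed domain.
\end{prop}

\begin{proof}
Map $T$ to a separated balanced big Cohen-Macaulay algebra $B$. Choose a minimal prime $P$ of $B$, and let $\Omega=(B/P)^+$. For each $u\in\Omega$, choose a monic polynomial $f_u$ over $B$ having $u$ as a root, and set
$$
F=B[X_u \mid u\in\Omega]\big/\big(f_u(X_u)\mid u\in\Omega\big).
$$
As a $B$-module, $F$ is nonzero and free, so $F$ is a separated big Cohen-Macaulay algebra. The kernel of the surjection $F\ra\Omega$ given by $X_u\mapsto u$ is a prime lying over $P$. Since $F$ is integral over $B$ and $P$ is minimal, this kernel is a minimal prime by incomparability. By Corollary~\ref{minprime}, $\Omega$ is a seed.
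\end{proof}

\begin{thm}[Theorem 6.9, \cite{D}]\label{intseed}
Over a local ring of positive characteristic, every integral extension $T'$ of a seed $T$ is a seed.
\end{thm}

\begin{proof}
Take $T\ra\Omega$ as in Proposition~\ref{aic}, with kernel $\fp$, and choose a prime $\fq$ of $T'$ lying over $\fp$. The inclusion $T/\fp\subseteq\Omega$ extends to an embedding of $T'/\fq$ into an algebraic closure of the fraction field of $\Omega$. The image is integral over $\Omega$ and so lies in $\Omega$. Thus $T'$ maps to the seed $\Omega$.
\end{proof}

\begin{cor}[Hochster-Huneke]\label{exist}
A complete local domain $R$ of positive characteristic is a seed over itself.
\end{cor}

\begin{proof}
Let $R$ be module-finite over the regular local subring $A$. Since $A$ is a seed over itself, Theorem~\ref{intseed} maps $R$ to a big Cohen-Macaulay $A$-algebra. This algebra is big Cohen-Macaulay over $R$, because a system of parameters of $A$ is also one of $R$.
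\end{proof}

\section{More Properties of Seeds}

This section is not needed for the tensor product and base change theorems. Following \cite{D}, we call a seed \textit{minimal} if none of its proper quotients is a seed. By Lemma~\ref{limit} and Zorn's lemma, every seed has a quotient that is a minimal seed. An algebra map from a minimal seed to a seed is injective, since its image is a seed. In particular, Proposition~\ref{aic} shows that minimal seeds are domains in positive characteristic, which is \cite[Proposition 7.2]{D}.

\begin{thm}[Theorem 7.8, \cite{D}]\label{nice}
Over a local ring $(R,m)$ of positive characteristic, every seed $T$ maps to a separated balanced big Cohen-Macaulay algebra that is a quasilocal, absolutely integrally closed domain.
\end{thm}

\begin{proof}
Construct a sequence of seeds
$$
T\ra T_1\ra\Omega_1\ra B_1\ra T_2\ra\Omega_2\ra B_2\ra\cdots
$$
as follows. Each $T_i$ is a minimal seed that is a quotient of the preceding term. Each $\Omega_i$ is an absolutely integrally closed domain given by Proposition~\ref{aic}. To obtain $B_i$, map $\Omega_i$ to a balanced big Cohen-Macaulay algebra and localize at a prime containing the extension of $m$. Let $B$ be the direct limit of the sequence.

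As the limit of the $\Omega_i$, the ring $B$ is an absolutely integrally closed domain. As the limit of the $B_i$, it is balanced big Cohen-Macaulay. It is also quasilocal, since one of $b$ and $1-b$ is a unit for every $b\in B$. Finally, $\wh{B}$ is a seed by Proposition~\ref{completion}, so each map $T_i\ra\wh{B}$ is injective. As $B$ is the limit of the $T_i$, the map $B\ra\wh{B}$ is injective, which says that $B$ is separated.
\end{proof}

\section{Tensor Products and Base Change}

We need one linear map. Its existence expresses the solidity of big Cohen-Macaulay algebras and the persistence of solidity \cite[Section 2]{Ho}. We include the proof.

\begin{lemma}[Hochster]\label{functional}
Let $B$ be a balanced big Cohen-Macaulay algebra over a complete local domain $R$, and let $S$ be an $R$-algebra that is a domain. Then there is an $R$-linear map $\lambda:B\ra S$ with $\lambda(1)\neq 0$.
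\end{lemma}

\begin{proof}
Let $R$ be module-finite over the complete regular local subring $A$, and let $E$ be the injective hull of the residue field of $A$. By Proposition~\ref{flat}, the map $E\ra B\tensor_A E$ is injective, and so it splits. By adjunction and Matlis duality, a splitting gives an $A$-linear map $\rho:B\ra\Hom_A(E,E)=A$ with $\rho(1)=1$. Let $M$ be the image of the $R$-linear map
$$
B\ra\Hom_A(R,A),\qquad b\mapsto\big(r\mapsto\rho(rb)\big).
$$
Then $M$ is nonzero and finitely generated. It is torsion-free over $A$, and hence over $R$, because every nonzero element of $R$ divides a nonzero element of $A$.

Let $\fp$ be the kernel of $R\ra S$, and let $L$ be the fraction field of $S$. Since $M_\fp\neq 0$, Nakayama's lemma gives $M\tensor_R L\neq 0$. So there is a nonzero $R$-linear map $M\ra L$, and after clearing denominators we may assume that its image lies in $S$. The composite $\lambda_0:B\ra M\ra S$ is nonzero at some $b_0$, and we set $\lambda(b)=\lambda_0(b_0b)$.
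\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $R$ be a complete local domain of positive characteristic, and let $R\ra S$ be a ring homomorphism to a local domain $(S,n)$. If $T$ is a seed over $R$ and $U$ is a seed over $S$, then $T\tensor_R U$ is a seed over $S$.
\end{thm}

\begin{proof}
We may replace $T$ and $U$ by separated balanced big Cohen-Macaulay algebras $B$ over $R$ and $C$ over $S$. The map $S\ra C$ is injective, since every nonzero element of $n$ is part of a system of parameters. Let $R$ be module-finite over the regular local subring $A$. By Proposition~\ref{flat}, the ring
$$
D=B\tensor_A C
$$
is faithfully flat over $C$, and so it is a big Cohen-Macaulay $S$-algebra.

Let $P$ be the kernel of the multiplication map $\mu:R\tensor_A S\ra S$. The ring $R\tensor_A S$ is module-finite over the domain $S$, and the prime $P$ lies over $0$. By incomparability, $P$ is a minimal prime. Let $W$ be the image in $D$ of the complement of $P$.

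We claim that $W$ is disjoint from $\bigcap_k n^kD$. Take $\lambda:B\ra S$ as in Lemma~\ref{functional}, and define an $S$-linear map
$$
\Lambda:D\ra C,\qquad \Lambda(b\tensor c)=\lambda(b)c.
$$
Since $\lambda$ is $R$-linear, $\Lambda$ sends the image of any $w\in R\tensor_A S$ to $\lambda(1)\mu(w)$. If the image of $w$ lies in $\bigcap_k n^kD$, it follows that
$$
\lambda(1)\mu(w)\in\bigcap_k n^kC=0.
$$
As $S$ is a domain contained in $C$ and $\lambda(1)\neq 0$, we get $w\in P$. This proves the claim.

Because $P$ is minimal, each of its elements becomes nilpotent upon multiplication by some element outside $P$. Lemma~\ref{key} therefore gives a map $D\ra D'$ of big Cohen-Macaulay $S$-algebras that kills the image of $P$. In particular, it kills $r\tensor 1-1\tensor r$ for all $r\in R$, and so it factors through $B\tensor_R C$.
\end{proof}

Both of Dietz's theorems follow.

\begin{thm}[Theorem 8.4, \cite{D}]\label{product}
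Let $R$ be a complete local domain of positive characteristic. The tensor product over $R$ of an arbitrary family of seeds is a seed. In particular, any two big Cohen-Macaulay $R$-algebras $B$ and $B'$ admit $R$-algebra maps to a common balanced big Cohen-Macaulay $R$-algebra.
\end{thm}

\begin{proof}
For finite families, use Corollary~\ref{exist}, Theorem~\ref{main} with $S=R$, and induction. An arbitrary tensor product is the direct limit of its finite subproducts, so Lemma~\ref{limit} applies. For the last statement, map the seed $B\tensor_R B'$ to a balanced big Cohen-Macaulay algebra.
\end{proof}

\begin{thm}[Theorem 8.10, \cite{D}]\label{basechange}
Let $R\ra S$ be a homomorphism of complete local domains of positive characteristic. If $T$ is a seed over $R$, then $T\tensor_R S$ is a seed over $S$. In particular, every big Cohen-Macaulay $R$-algebra $B$ fits into a commutative square
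$$
\xymatrix{B\ar[r] & C\\ R\ar[r]\ar[u] & S\ar[u]}
$$
in which $C$ is a balanced big Cohen-Macaulay $S$-algebra.
\end{thm}

\begin{proof}
By Corollary~\ref{exist}, we may take $U=S$ in Theorem~\ref{main}. For the square, map the seed $B\tensor_R S$ to a balanced big Cohen-Macaulay $S$-algebra.
\end{proof}

\begin{remk}
Theorem~\ref{main} does not require the map $R\ra S$ to be local or the ring $S$ to be complete. It also holds when the local ring $S$ is not a domain. In that case, use Theorem~\ref{nice} to choose $C$ to be a domain, and repeat the proof with $\mu:R\tensor_A C\ra C$ and $\lambda:B\ra C$.
\end{remk}

\begin{thebibliography}{MSTWW}

\bibitem[An]{An} \textsc{Y. Andr\'e}, \textit{Weak functoriality of Cohen-Macaulay algebras}, J. Amer. Math. Soc. \textbf{33} (2020), no. 2, 363--380.

\bibitem[BS]{BS} \textsc{J. Bartijn} and \textsc{J.R. Strooker}, \textit{Modifications monomiales}, Lecture Notes in Math. \textbf{1029}, Springer, Berlin, 1983, 192--217.

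\bibitem[BH]{BH} \textsc{W. Bruns} and \textsc{J. Herzog}, \textit{Cohen-Macaulay Rings}, Cambridge Stud. Adv. Math. \textbf{39}, Cambridge University Press, 1993.

\bibitem[D]{D} \textsc{G.D. Dietz}, \textit{Big Cohen-Macaulay algebras and seeds}, Trans. Amer. Math. Soc. \textbf{359} (2007), no. 12, 5959--5989.

\bibitem[DRG]{DRG} \textsc{G.D. Dietz} and \textsc{Rebecca R.G.}, \textit{Big Cohen-Macaulay and seed algebras in equal characteristic zero via ultraproducts}, J. Commut. Algebra \textbf{11} (2019); arXiv:1608.08193.

\bibitem[Dos]{Dos} \textsc{G. Dospinescu}, \textit{La conjecture du facteur direct (d'apr\`es Y. Andr\'e et B. Bhatt)}, arXiv:2302.00955.

\bibitem[Ga]{Ga} \textsc{O. Gabber}, \textit{Observations made after the MSRI workshop on homological conjectures}, notes, 2018.

\bibitem[Ho]{Ho} \textsc{M. Hochster}, \textit{Solid closure}, Contemp. Math. \textbf{159} (1994), 103--172.

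\bibitem[HH1]{HH92} \textsc{M. Hochster} and \textsc{C. Huneke}, \textit{Infinite integral extensions and big Cohen-Macaulay algebras}, Ann. of Math. \textbf{135} (1992), 53--89.

\bibitem[HH2]{HH95} \textsc{M. Hochster} and \textsc{C. Huneke}, \textit{Applications of the existence of big Cohen-Macaulay algebras}, Adv. Math. \textbf{113} (1995), 45--117.

\bibitem[Ma]{Ma} \textsc{L. Ma}, \textit{A short proof of the direct summand theorem via the flatness lemma}, note, \texttt{www.math.purdue.edu/\~{}ma326/DSC.pdf}.

\bibitem[MS]{MS} \textsc{L. Ma} and \textsc{K. Schwede}, \textit{Singularities in mixed characteristic via perfectoid big Cohen-Macaulay algebras}, Duke Math. J. \textbf{170} (2021); arXiv:1806.09567.

\bibitem[MSTWW]{MSTWW} \textsc{L. Ma}, \textsc{K. Schwede}, \textsc{K. Tucker}, \textsc{J. Waldron}, and \textsc{J. Witaszek}, \textit{An analog of adjoint ideals and PLT singularities in mixed characteristic}, arXiv:1910.14665.

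\bibitem[Mat]{Mat} \textsc{H. Matsumura}, \textit{Commutative Ring Theory}, Cambridge Stud. Adv. Math. \textbf{8}, Cambridge University Press, 1986.

\bibitem[Sch]{Sch} \textsc{H. Schoutens}, \textit{The Use of Ultraproducts in Commutative Algebra}, Lecture Notes in Math. \textbf{1999}, Springer, Berlin, 2010.

\end{thebibliography}

\end{document}
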